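# The exact difficulty of best responses to computable strategies in repeated games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dargaj and Simonsen characterized the two-player repeated games with limit-of-means payoff in which a computable pure equilibrium strategy can have no computable best response. We extend the characterization to any number of players and to mixed strategies, and we strengthen its conclusion. Every such game has a subgame-perfect equilibrium in which the opponents use only $\log_2 t+O(\log\log t)$ bits of memory after $t$ rounds, yet every best response computes every hyperarithmetic set. Both the class of sets and the leading term of the memory bound are optimal. For pure strategies we also determine exactly which collections of oracles can be the ones that compute a best response.

## 1. Setting and previous results

Let $G$ be a game with players $1,\dots,n$, where $n\ge2$, finite action sets $A_i$, and payoffs $u:A\to\mathbb Q^n$, where $A=\prod_iA_i$. Let $F$ be the convex hull of $u(A)$. The game is repeated forever, and all realized actions are observed. For a play $a^1,a^2,\dots$ put
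$$\bar u^T=\frac1T\sum_{t\le T}u(a^t),\qquad U_i=\mathbb E\Big[\liminf_{T\to\infty}\bar u_i^T\Big].$$
Player $i$'s payoff is $U_i$. We consider two models.

* In the **pure model**, strategies map histories to actions.
* In the **mixed model**, strategies map histories to distributions on actions, and players randomize independently. An oracle computes a strategy if it computes these probabilities to any requested precision, uniformly in the history.

The minmax value of player $i$ is $m_i=\min_{\pi_{-i}}\max_{a_i}u_i(a_i,\pi_{-i})$. The minimum is over pure profiles in the pure model and over independent mixed profiles in the mixed model.

We write $\sigma$ for a strategy profile of players $2,\dots,n$, and call a strategy $\tau$ of player 1 a *reply*. Put $V(\sigma)=\sup_\tau U_1(\tau,\sigma)$. A *best response* is a reply attaining $V(\sigma)$. Two conditions on $G$ will matter:

* **(N)** $|A_1|\ge2$ and $\max_a u_1(a)>m_1$.
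* **(E)** $|A_1|\ge2$, and some $v\in F$ has $v_1>m_1$ and $v_i\ge m_i$ for all $i$.

**Previous results.** Knoblauch [8] found a computable strategy for the Prisoner's Dilemma that has a best response but no computable one. Fortnow and Whang [5] found a polynomial-time strategy for that game with no eventually $\varepsilon$-optimal computable response. For discounted payoffs, Nachbar and Zame [9] gave subgame-perfect examples, and Dargaj and Simonsen [4] gave a two-player characterization for large discount factors.

For limit-of-means payoff, the strongest result I know is that of Dargaj and Simonsen [3]. For **two players and pure strategies** they prove:

* Some computable strategy has a best response but no computable one if and only if (N) holds. (The arXiv version omits the necessary requirement $|A_1|\ge2$ from this statement.)
* Such a strategy occurs in a Nash equilibrium, or in a subgame-perfect equilibrium, if and only if (E) holds. They state (E) in an equivalent form, using equilibrium payoffs.

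The best responses they construct are computable from the halting problem, and I know of no earlier example that needs more. They list more players, mixed strategies and subrecursive strategies as open directions.

## 2. New results

A set is *hyperarithmetic* if it is computable from an iterate $0^{(\beta)}$ of the halting problem, for some computable ordinal $\beta$. Kleene's $\mathcal O$ is the complete $\Pi^1_1$ set.

A *separator* of disjoint sets $I_0,I_1\subseteq\mathbb N$ is a binary sequence equal to $b$ on $I_b$ for $b=0,1$. Let $\mathcal D$ be the $\Pi^0_1$ class of separators of the sets $K_b=\{e:\varphi_e(e)=b\}$. An oracle has *PA degree* if it computes a member of $\mathcal D$. All definability classes below are lightface.

Call $\sigma$ **light** if it is generated by a deterministic machine that reads the play one round at a time and has these properties:

* Only $O(t\log t)$ states are reachable within $t$ rounds, and they are stored in $\log_2t+O(\log\log t)$ bits.
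* Round $t$ takes time polynomial in $\log t$.
* The state determines the next action profile, from a fixed finite list. In the mixed model the list consists of mixed profiles with algebraic probabilities.

Each opponent can run a separate copy of this machine. Light profiles are computable.

Call $\sigma$ **extremal** if it has a best response, $V(\sigma)>m_1$, and:

* **(H1)** Every oracle that computes a best response computes every hyperarithmetic set.
* **(H2)** Every oracle that computes a reply earning more than $m_1$ has PA degree.

No set computes its own jump, so (H1) rules out hyperarithmetic best responses.

**Theorem 1 (characterization).** *In either model and for every $n\ge2$, the following are equivalent.*

* (a) *Condition (E) holds.*
* (b) *There is a Nash equilibrium $(\tau,\sigma)$ in which $\sigma$ is computable and has no computable best response.*
* (c) *There is a subgame-perfect equilibrium $(\tau,\sigma)$ in which $\sigma$ is light and is extremal in every subgame.*

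*The payoff in (c) can be any $v$ as in (E) with algebraic coordinates. Without the equilibrium requirement, the following are equivalent.*

* (a′) *Condition (N) holds.*
* (b′) *Some computable $\sigma$ has a best response but no computable one.*
* (c′) *Some light $\sigma$ is extremal.*

The two models give different classes of games. The $2\times2$ coordination game with payoffs $(1,1)$ on the diagonal and $(0,0)$ elsewhere fails (N) in the pure model and satisfies (E) in the mixed model.

**Theorem 2 (optimality).** *In either model, let $\sigma$ be computable.*

1. *For every $\varepsilon>0$, every oracle of PA degree computes a pure reply earning more than $V(\sigma)-\varepsilon$.*
2. *If $\sigma$ has a best response, it has a pure one computable from $\mathcal O$. For each non-hyperarithmetic set $Z$, it then also has a pure one that does not compute $Z$.*
3. *Suppose $\sigma$ is generated by a deterministic machine that, for some $t$, has at most $t$ states reachable within $t$ rounds. Then $\sigma$ has a computable best response.*

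So (H2) cannot demand more than a PA degree, no further set can be added to (H1), and the leading term $\log_2t$ of the memory bound cannot be lowered.

Let $\mathrm{Gain}(\sigma)$ be the collection of oracles that compute a reply earning more than $m_1$. Let $\mathrm{Best}(\sigma)$ be the collection of oracles that compute a best response. For $C\subseteq2^{\mathbb N}$, let ${\uparrow}C$ be the collection of oracles that compute a member of $C$.

**Theorem 3 (classification).** *In the pure model, assume (N). The pairs $(\mathrm{Gain}(\sigma),\mathrm{Best}(\sigma))$, for computable $\sigma$ with $V(\sigma)>m_1$, are exactly the pairs*
$$({\uparrow}S,{\uparrow}P),\qquad S\text{ a nonempty }\Sigma^0_2\text{ class},\quad P\subseteq S\text{ a }\Pi^0_3\text{ class}.$$
*Every such pair is realized by a light $\sigma$. If (E) holds and $P\ne\emptyset$, this $\sigma$ can be chosen to be part of a subgame-perfect equilibrium.*

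In the remaining case, $V(\sigma)=m_1$, Lemma 5 gives a computable best response.

**Corollary 4.** *Work in the pure model.*

1. *Under (E), some subgame-perfect equilibrium with light $\sigma$ has $\mathrm{Best}(\sigma)=\{X:X\text{ is not computable}\}$.*
2. *Under (E), for every computable ordinal $\beta$, some such equilibrium has $\mathrm{Best}(\sigma)=\{X:X\ge_T0^{(\beta)}\}$.*
3. *Under (N), the set of programs that compute a profile $\sigma$ having a best response is $\Sigma^1_1$-complete.*

Section 7 treats the cost of testing (E), and the alternative payoff $\liminf_T\mathbb E\bar u_i^T$.

**Borrowed ideas.** Finite punishments come from Aumann and Shapley [1], inseparable sets from [9], and sparse test rounds from [3]. For pure replies in two-player games, (H2) is essentially implicit in the subgame-perfect construction of [3]. Lemmas 6 and 7 are standard, and their proofs are included for convenience. The main new device is a graded reward, which encodes an arbitrary $\Pi^0_3$ condition in the convergence of the payoff to its optimum.

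## 3. Tools

We use the following classical facts.

* **(F1)** An oracle of PA degree is not computable, and it computes a member of every nonempty $\Pi^0_1$ subclass of $2^{\mathbb N}$ [6, 12].
* **(F2)** A nonempty $\Sigma^1_1$ class has a member computable from $\mathcal O$. For every non-hyperarithmetic $Z$, it has a member that does not compute $Z$. These are the basis theorems of Kleene and Kreisel [11, Ch. III].
* **(F3)** See [11, Chs. I–II] for the following.
  * The hyperarithmetic sets are the $\Delta^1_1$ sets.
  * Any two $\Pi^1_1$ subsets of $\mathbb N$ have disjoint $\Pi^1_1$ subsets with the same union.
  * Every $\Sigma^1_1$ class has the form $\{Y:\exists f\in\mathbb N^{\mathbb N}\ (Y,f)\text{ is a path of }\mathcal T\}$ for a computable tree $\mathcal T$.
  * Having an infinite path is a $\Sigma^1_1$-complete property of computable subtrees of $\mathbb N^{<\mathbb N}$.
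  * Each $0^{(\beta)}$ is Turing equivalent to the sole member of some $\Pi^0_2$ class.

Given a strategy profile $s$, define the random variable
$$w_i^t=u_i\big(a_i^t,\ s_{-i}(a^1,\dots,a^{t-1})\big).$$
This is player $i$'s expected payoff in round $t$, given the history and her own realized action. The variables $u_i(a^t)-w_i^t$ are bounded martingale differences, so the strong law gives
$$\bar u_i^T-\frac1T\sum_{t\le T}w_i^t\longrightarrow0\quad\text{almost surely.}\tag{1}$$
In the pure model the difference is identically zero.

**Lemma 5.** *Against any $s_{-i}$, player $i$ has a pure strategy earning at least $m_i$. It can be taken computable if $s_{-i}$ is computable.*

*Proof.* In round $t$, choose an action whose expected stage payoff is within $1/t$ of the best. Then $w_i^t\ge m_i-1/t$. Apply (1). ∎

**Lemma 6 (majority vote; compare [6]).** *Suppose $X\oplus R$ computes a separator of $I_0,I_1$ for a set of $R\in2^{\mathbb N}$ of positive measure. Then $X$ computes a separator.*

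*Proof.* By countable additivity, a single oracle program succeeds on a set of positive measure. By the Lebesgue density theorem, this set has relative measure above $2/3$ in some cylinder.

On input $e$, use $X$ to search for a bit that the program outputs on a subset of the cylinder of relative measure above $1/3$. Such a bit exists. Any such subset meets the success set, so the bit is correct whenever $e\in I_0\cup I_1$. ∎

**Lemma 7.** *There is a nonempty $\Pi^0_2$ class $\mathcal H\subseteq2^{\mathbb N}$ whose members all compute every hyperarithmetic set.*

*Proof.* Let $(Q_a)$ be a uniform enumeration of the $\Pi^1_1$ subsets of $\mathbb N$. By (F3), choose disjoint $\Pi^1_1$ sets
$$I_1\subseteq\{\langle a,b,k\rangle:k\in Q_a\},\qquad I_0\subseteq\{\langle a,b,k\rangle:k\in Q_b\}$$
with the same union as the two sets on the right.

If $Z$ is hyperarithmetic, then $Z=Q_a$ and $\mathbb N\setminus Z=Q_b$ for some $a,b$. Every separator $Y$ of $I_0,I_1$ then satisfies $Z(k)=Y(\langle a,b,k\rangle)$ for all $k$, so it computes $Z$.

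The separators form a nonempty $\Sigma^1_1$ class. Take a tree $\mathcal T$ for it as in (F3). Code each path $(Y,f)$ as $0^{h(0)}10^{h(1)}1\cdots$, where $h(k)=2f(k)+Y(k)$, and let $\mathcal H$ be the set of codes. A sequence lies in $\mathcal H$ exactly when it has infinitely many ones and every finite decoded segment lies in $\mathcal T$. This is a $\Pi^0_2$ condition, and each code computes its $Y$. ∎

A **score** is a computable function $g:\{0,1\}^*\to\mathbb Q\cap[0,1]$. For $x\in2^{\mathbb N}$ put $g_*(x)=\liminf_\ell g(x{\restriction}\ell)$. The next lemma refines the usual representation of $\Pi^0_3$ conditions by sequences tending to infinity [7, §23].

**Lemma 8.** *Given a $\Sigma^0_2$ class $S$ and a $\Pi^0_3$ class $P\subseteq S$, one can effectively find a score $g$ with $g_*(000\cdots)=0$ such that, for all $N\ge0$ and $y\in2^{\mathbb N}$:*

* *if $y\notin S$, then $g_*(0^N1y)=0$;*
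* *if $y\in S$, then $g_*(0^N1y)\ge1-\frac1{N+2}$;*
* *$g_*(0^N1y)=1$ if and only if $y\in P$.*

*Proof.* Write $P=\bigcap_{i\ge0}S_i$, with $S_0=S$ and the $S_i$ uniformly $\Sigma^0_2$. Write $S_i$ as the union over $j$ of the path sets of uniformly computable binary trees $\mathcal T_{i,j}$.

For a word $z$, let $\nu_i(z)$ be the least $j\le|z|$ with $z\in\mathcal T_{i,j}$, or $|z|+1$ if there is none. Along the prefixes of $y$, this function is nondecreasing, and it is bounded exactly when $y\in S_i$. Let $W_i$ be the set of nonempty words at whose last letter $\nu_i$ increases. Then $y\in S_i$ exactly when only finitely many prefixes of $y$ lie in $W_i$.

Let $\iota(z)$ be the least $i\le|z|$ with $z\in W_i$, or $|z|+1$ if there is none. Then
$$\liminf_\ell\iota(y{\restriction}\ell)=\min\{i:y\notin S_i\},$$
where $\min\emptyset=\infty$. The required score is
$$g(0^N)=0,\qquad g(0^N1z)=1-\frac1{1+(N+1)\iota(z)}.\qquad∎$$

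## 4. Upper bounds: proof of Theorem 2

The theorem is trivial if $|A_1|=1$. Otherwise the space of pure replies is computably homeomorphic to $2^{\mathbb N}$, and we identify the two.

Pure replies suffice in both models. A randomized reply can be carried out by drawing its action at every history in advance, so its payoff is an average of payoffs of pure replies. Hence pure replies have supremum $V(\sigma)$, and one of them attains it if any reply does.

**Lemma 9.** *Let $\sigma$ be computable. For rational $q$, the class $D_q$ of pure replies earning more than $q$ is $\Sigma^0_2$. The class of pure best responses is $\Pi^0_3$. Both statements are uniform in $q$ and in a program for $\sigma$.*

*Proof.* For $L\ge N\ge1$ put
$$f(\tau,N,L)=\mathbb E_{\tau,\sigma}\Big[\min_{N\le T\le L}\bar u_1^T\Big].$$
This real is uniformly computable from the values of $\tau$ on histories of length less than $L$. Applying bounded convergence twice gives $U_1(\tau,\sigma)=\sup_N\inf_{L\ge N}f(\tau,N,L)$. Therefore
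$$D_q=\bigcup_{N\ge1}\ \bigcup_{r\in\mathbb Q,\ r>q}\{\tau:\forall L\ge N\ \ f(\tau,N,L)\ge r\},$$
which is an effective union of $\Pi^0_1$ classes.

By compactness, nonemptiness of a $\Pi^0_1$ subclass of $2^{\mathbb N}$ is a $\Pi^0_1$ statement. So "$D_q=\emptyset$" is $\Pi^0_2$. A pure reply $\tau$ is a best response exactly when
$$\forall q\in\mathbb Q\quad(D_q=\emptyset\ \text{ or }\ \tau\in D_q),$$
and this condition is $\Pi^0_3$. ∎

For part 1, choose a rational $q$ with $V(\sigma)-\varepsilon<q<V(\sigma)$. Then $D_q$ contains a nonempty $\Pi^0_1$ class, and (F1) applies.

Part 2 follows from (F2), because $\Pi^0_3$ classes are $\Sigma^1_1$.

For part 3, let $R_j$ be the set of states reachable within $j$ rounds. Since $|R_0|=1$ and $|R_t|\le t$, we have $R_j=R_{j+1}$ for some $j<t$. Thus $R_j$ is closed under transitions, and player 1 faces a finite Markov decision process whose state she can track.

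Such a process has a pure stationary policy maximizing $\liminf_T\mathbb E\bar u_1^T$ [10, Ch. 9]. Under this policy the averages converge almost surely, so its payoff $U_1$ equals that maximum. By Fatou's lemma no reply has larger $U_1$. The policy is a finite automaton, so it is computable. ∎

## 5. Embedding a score in a game

**Proposition 10.** *In either model, suppose $|A_1|\ge2$. Let $v\in F$ have algebraic coordinates, with $\Delta:=v_1-m_1>0$. From a score $g$ one can effectively construct a light profile $\sigma^g$ and replies $\tau_x$, for $x\in2^{\mathbb N}$, with $\tau_x$ computable from $x$. Certain plays carry a* message *$x\in2^{\mathbb N}$, which is computable from the play. In every subgame:*

* **(A)** *Under any reply to $\sigma^g$, almost surely $\liminf_T\bar u_1^T\le m_1+\Delta g_*(x)$ if the play has message $x$, and $\liminf_T\bar u_1^T\le m_1$ if it has no message.*
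* **(B)** *The reply $\tau_x$ earns exactly $m_1+\Delta g_*(x)$.*
* **(C)** *Suppose $v_i\ge m_i$ for all $i$ and $g_*(x)=1$. Under $(\tau_x,\sigma^g)$, almost surely $\bar u^T\to v$. If a single player $i$ changes strategy, then almost surely $\limsup_T\bar u_i^T\le v_i$.*

*In particular, the profile in (C) is a subgame-perfect equilibrium.*

### Construction

Write $v=\sum_a\alpha_au(a)$, where $\alpha$ is a probability vector with algebraic entries. For each player $j$, fix a profile $\pi^j$ in which $\pi^j_{-j}$ attains the minimum defining $m_j$ and $\pi^j_j$ is a pure stage best response to it.

In the mixed model, the minimizers form a nonempty semialgebraic set defined over $\mathbb Q$. By Tarski's transfer principle we may take $\pi^j$ algebraic. In particular $m_j$ is algebraic.

*Slowing down the score.* Fix a Turing machine that, with $x$ on its input tape, prints $g(x{\restriction}0),g(x{\restriction}1),\dots$ in order, completing at most one number per step. In $\ell$ steps it reads at most $\ell$ input bits. Let $\hat g(z)$ be the last number completed within $|z|$ steps on input $z$, or $0$ if there is none.

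Then $\hat g$ is computable in polynomial time and vanishes on the empty word. Along $x$, after finitely many initial zeros, it runs through the values $g(x{\restriction}\ell)$ in order, taking each for a finite positive number of steps. Hence $\hat g_*=g_*$.

*Blocks.* Put $T_0=0$ and $T_k=2^{2^k}$ for $k\ge1$. Block $k$ consists of rounds $T_{k-1}+1,\dots,T_k$. Fix a surjection $A_1^2\to\{0,1,\#\}$. Block $k$ is played by three rules.

1. **Signal.** In the first two rounds the opponents play fixed actions, and player 1's two actions determine a symbol $c_k\in\{0,1,\#\}$. Let $z_k$ be the part of $c_1\cdots c_k$ after the last $\#$, or the whole word if there is no $\#$. Put $\lambda_k=\hat g(z_k)$.
2. **Schedule.** The remaining rounds follow a schedule of period $k$. For each $a\in A$, in a fixed order, a period contains $\lfloor k\lambda_k\alpha_a\rfloor$ *reward rounds* in which $a$ is prescribed. The other rounds of the period are *idle rounds*, in which $\pi^1$ is prescribed.
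3. **Punishment.** If the realized profile in a reward round differs from the prescribed one, let $j$ be the least player who deviated. The schedule is abandoned, and $\pi^j$ is prescribed for the rest of the block. Deviations in other kinds of rounds trigger nothing.

The profile $\sigma^g$ follows these rules at every history. If a play contains only finitely many signals $\#$, its *message* is the infinite sequence of signals after the last one (all the signals, if there is no $\#$). Otherwise the play has no message. Thus
$$\liminf_k\lambda_k=\begin{cases}g_*(x)&\text{if the message is }x,\\0&\text{if there is no message.}\end{cases}\tag{2}$$

The reply $\tau_x$ obeys rules 2 and 3. In block $k$ it signals the next bit of $x$ if $z_{k-1}$ is a prefix of $x$, and signals $\#$ otherwise. Here $z_0$ is empty. Starting from any history, and whatever the opponents do, $\tau_x$ produces the message $x$.

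### The profile is light

The machine stores the round number $t$, the current word $z$, and a bounded amount of further data: a partly read signal and the identity of any punished player.

In block $k\ge2$ we have $|z|\le k$ and $2^k<2\log_2t$. So there are $O(\log t)$ states for each value of $t$, and a state takes $\log_2t+O(\log\log t)$ bits. The values of $k$ and $\lambda_k$, the floors involving the fixed algebraic numbers $\alpha_a$, and the position in the schedule can all be computed in time polynomial in $\log t$.

### Payoff estimates

Fix a subgame and a player $i$. Suppose all players other than $i$ obey rules 2 and 3. Let $J$ be an initial segment, of length $L$, of a block $k$ that begins inside the subgame. We claim that, almost surely,
$$\sum_{t\in J}w_1^t\le L(m_1+\Delta\lambda_k)+O(L/k+k)\qquad\text{if }i=1,\tag{3}$$
$$\sum_{t\in J}w_i^t\le Lv_i+O\big(L(1-\lambda_k)+L/k+k\big)\qquad\text{if }i\ne1\text{ and }v_i\ge m_i.\tag{4}$$
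The implied constants depend only on $G$. We also claim that equality holds, up to errors of the same order, if $i$ obeys rules 2 and 3 as well.

Let $L'$ be the number of rounds of $J$ before the first deviation in a reward round, with $L'=L$ if there is none. Among these rounds:

* $L'\lambda_k\alpha_a+O(L/k+k)$ are reward rounds prescribing $a$, and in each of them $w_i^t=u_i(a)$;
* $L'(1-\lambda_k)+O(L/k+k)$ are idle.

In an idle round $w_i^t$ is bounded. If $i=1$, it is at most $m_1$, with equality if she obeys. This proves the claims for the first $L'$ rounds, with $L'$ in place of $L$ in the main terms.

If there is a deviation in a reward round, the deviator is $i$. That round contributes $O(1)$, and every later round of $J$ has $w_i^t\le m_i$. Since $m_1\le m_1+\Delta\lambda_k$ in (3) and $m_i\le v_i$ in (4), the claims follow.

Now sum over the blocks up to round $T$. The errors $O(L/k)$ total $o(T)$ because $1/k\to0$. The errors $O(k)$ total $O((\log\log T)^2)$. The finitely many rounds before the first full block of the subgame are negligible.

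**Proof of (A).** Since $T_{k-1}/T_k\to0$, estimate (3) gives
$$\frac1{T_k}\sum_{t\le T_k}w_1^t\le m_1+\Delta\lambda_k+o(1),\tag{5}$$
with a deterministic error term. Take the limit inferior and use (1) and (2).

**Proof of (B).** Under $\tau_x$, the equality case of (3) applies. So the average of $w_1^t$ up to $T$ is, up to $o(1)$, the average over those rounds of the corresponding values $m_1+\Delta\lambda_k$. Its limit inferior is therefore at least $m_1+\Delta\liminf_k\lambda_k=m_1+\Delta g_*(x)$. Combine this with (1) and (A).

**Proof of (C).** If player 1 uses $\tau_x$, then $\lambda_k\to1$ whatever the others do. The equality cases of (3) and (4), together with (1), give $\bar u^T\to v$. If a player $i\ne1$ changes strategy, (4) gives $\limsup_T\bar u_i^T\le v_i$. If player 1 changes strategy, the same bound follows from (3) and $\lambda_k\le1$. ∎

## 6. Proofs of Theorems 1 and 3 and Corollary 4

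### Theorem 1

The implications (c)⇒(b) and (c′)⇒(b′) are immediate.

**Necessity.** If $|A_1|=1$, the only reply is computable. So (b) and (b′) each imply $|A_1|\ge2$. By Lemma 5, each also implies $V(\sigma)>m_1$, since otherwise there would be a computable best response. This proves (b′)⇒(a′).

Under (b), the equilibrium payoffs satisfy $U_1>m_1$, and Lemma 5 gives $U_i\ge m_i$ for all $i$. Let $v\in F$ be a limit point of the vectors $\mathbb E\bar u^T$. By Fatou's lemma,
$$v_i\ge\liminf_T\mathbb E\bar u_i^T\ge U_i\qquad\text{for all }i.$$
Hence (E) holds.

**Sufficiency.** Under (N), take $v=u(a)$ with $u_1(a)$ maximal. Under (E), take any algebraic $v$ as in (E). One exists: the polytope $\{v\in F:v_i\ge m_i\text{ for all }i\}$ has algebraic vertices, and a vertex maximizing $v_1$ will do.

Apply Lemma 8 to
$$S=\{d\oplus y:d\in\mathcal D,\ y\in2^{\mathbb N}\},\qquad P=\{d\oplus y:d\in\mathcal D,\ y\in\mathcal H\},$$
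and let $\sigma=\sigma^g$. Since $P\ne\emptyset$, some $x$ has $g_*(x)=1$. By (A) and (B), the value in every subgame is $v_1$, and $\tau_x$ attains it. Under (E), the profile $(\tau_x,\sigma)$ is subgame-perfect with payoff $v$, by (C).

It remains to prove (H1) and (H2). Fix a subgame and a reply $\tau$ computed by an oracle $X$. A play with the distribution induced by $(\tau,\sigma)$ can be computed from $X\oplus R$, where $R$ is uniformly random. To do so, split $R$ into independent uniform reals and compare them with the cumulative action probabilities; ties have probability zero. In the pure model $R$ is not needed.

Suppose $\tau$ earns more than $m_1$. By (A), with positive probability the play has a message $x$ with $g_*(x)>0$. By Lemma 8, such a message computes a member of $S$, and hence a member of $\mathcal D$. By Lemma 6, $X$ has PA degree. This is (H2).

Suppose $\tau$ is a best response. It earns $v_1$, so by (A) the play almost surely has a message $x$ with $g_*(x)=1$. Such a message computes a member of $P$, and hence every hyperarithmetic set $Z$. Apply Lemma 6 with $I_1=Z$ and $I_0=\mathbb N\setminus Z$. It shows that $X$ computes $Z$. This is (H1). ∎

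### Theorem 3

Given a computable $\sigma$ with $V(\sigma)>m_1$, let $S=D_{m_1}$ and let $P$ be the class of best responses. Here $m_1$ is rational. Then $S$ is nonempty, $P\subseteq S$, and Lemma 9 gives the required complexities.

Conversely, let $S$ and $P$ be given. Choose $v$ as in the preceding proof, take $g$ from Lemma 8, and put $\sigma=\sigma^g$. For $y\in S$, the replies $\tau_{0^N1y}$ are computable from $y$. They earn more than $m_1$, and their payoffs tend to $v_1$ as $N\to\infty$. Together with (A), this gives $V(\sigma)=v_1$. For $y\in P$ these replies earn exactly $v_1$. Hence ${\uparrow}S\subseteq\mathrm{Gain}(\sigma)$ and ${\uparrow}P\subseteq\mathrm{Best}(\sigma)$.

An oracle that computes a pure reply also computes the resulting play, and so computes its message if there is one. By (A), a payoff above $m_1$ requires a message $0^N1y$ with $y\in S$, and a payoff of $v_1$ requires $y\in P$. This gives the reverse inclusions. The equilibrium statement follows from (C). ∎

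### Corollary 4

Take $S=2^{\mathbb N}$ throughout. For part 1, let $P$ be the class of noncomputable sequences. It is $\Pi^0_3$, being defined by
$$\forall e\ \exists k\ \forall s\quad\text{program }e\text{ on input }k\text{ does not output }y(k)\text{ within }s\text{ steps}.$$

For part 2, let $P$ be the $\Pi^0_2$ singleton given by (F3).

For part 3, totality of a program is an arithmetic property, so Lemma 9 shows that the set is $\Sigma^1_1$. Given a computable tree $\mathcal T\subseteq\mathbb N^{<\mathbb N}$, let $P$ be the $\Pi^0_2$ class of codes $0^{f(0)}10^{f(1)}1\cdots$ of its infinite paths $f$. The construction above effectively produces a light $\sigma$ that has a best response exactly when $P\ne\emptyset$. Hardness follows from (F3). ∎

## 7. Two complements

**Proposition 11.** *Condition (E) can be decided in time polynomial in the size of the payoff table, both in the pure model with any number of players and in the mixed model with two players. In the mixed model with three players it is NP-hard under polynomial-time Turing reductions.*

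*Proof.* In the first two cases, compute the $m_i$ by inspection or by linear programming. Then maximize $v_1$ over $\{v\in F:v_i\ge m_i\text{ for all }i\}$, which is another linear program.

Borgs et al. [2] prove that it is NP-hard to approximate player 1's mixed minmax value $\mu$ within $1/(3k^2)$ in three-player $k\times k\times k$ games with payoffs in $\{0,1\}$. Take such a game with $k\ge2$, and a rational $\theta$. Give players 2 and 3 one new action each, and let $u_1=\theta$ whenever either new action is played. Set $u_2=-u_1$ and $u_3=0$.

The new minmax vector is $(\min(\mu,\theta),-\theta,0)$, and $(\theta,-\theta,0)$ is feasible. So (E) holds exactly when $\mu<\theta$. Binary search on $\theta$ then approximates $\mu$. ∎

For mixed strategies one may instead define the payoff as $\liminf_T\mathbb E\bar u_i^T$. The characterization survives this change, although I do not claim (H1) or (H2) for it.

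**Proposition 12.** *In the mixed model with payoff $\liminf_T\mathbb E\bar u_i^T$, condition (E) is still equivalent to statement (b) of Theorem 1. The equilibrium can be taken subgame-perfect, with $\sigma$ light.*

*Proof.* Lemma 5 remains true by Fatou's lemma, so necessity follows as before.

For sufficiency, let $g(z)=0$ if $|z|$ steps of enumerating $K_0$ and $K_1$ show that $z$ is not a prefix of a separator, and let $g(z)=1$ otherwise. Then $\hat g(x{\restriction}\ell)$ is eventually $1$ if $x\in\mathcal D$, and eventually $0$ otherwise.

Fix a machine that enumerates the halting set $K$ without repetition. Modify $\sigma^g$ by setting $\lambda_k=0$ whenever this machine outputs some $e$ at step $k$ and $c_j=\#$ for some $j$ with $e\le j\le k$. The profile remains light, because $k$ and $|z_k|$ locate the last $\#$.

On a play with a message, only finitely many $\lambda_k$ change. Estimates (3)–(5) do not depend on how $\lambda_k$ is obtained from the signals. So (C) still holds for $x\in\mathcal D$. By bounded convergence and the reverse Fatou lemma, $(\tau_x,\sigma)$ is subgame-perfect for the new payoff.

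Suppose $\tau$ is a computable best response. Taking expectations in (5) gives $\mathbb E\lambda_k\to1$, and hence $\Pr(\lambda_k=0)\to0$.

Suppose first that infinitely many $\#$ occur with probability greater than some rational $\delta>0$. By searching, we can compute for each $e$ a number $f(e)$ such that
$$\Pr\big(c_j=\#\text{ for some }e\le j\le f(e)\big)>\delta.$$
If $e$ enters $K$ at a step $k\ge f(e)$, then $\Pr(\lambda_k=0)>\delta$. This can happen for only finitely many $k$. So all but finitely many $e\in K$ are enumerated before step $f(e)$. Then $K$ is computable, a contradiction.

Therefore the play almost surely has a message $x$, and $\lambda_k$ converges to the indicator of $x\in\mathcal D$. Since $\mathbb E\lambda_k\to1$, we have $x\in\mathcal D$ almost surely. Sampling the play and applying Lemma 6 gives a computable member of $\mathcal D$, contradicting (F1). ∎
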